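# A short proof of the Lee–Moody–Solomyak theorem on lattice substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Moody and Solomyak proved that five properties of a primitive lattice substitution system with legal clusters are equivalent: pure point diffraction, pure point dynamical spectrum, a condition on almost-periods, modular coincidence, and being a regular model set. We give a short, self-contained proof, including unique ergodicity. It works on the lattice itself and uses no tilings, no Perron–Frobenius theory and no information about eigenvalues. The argument also shows that pure point diffraction of one colour suffices, and that the model set characterization holds without legality after a change of internal group.

## 1. The theorem

Let $L\subset\mathbb R^d$ be a lattice, scaled to have density $1$. Let $Q$ be a linear map with $QL\subset L$ whose eigenvalues all have modulus greater than $1$. A *lattice substitution system* is a partition $\mathbf\Lambda=(\Lambda_1,\dots,\Lambda_m)$ of $L$ into relatively dense sets, together with finite sets $D_{ij}\subset L$, such that

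$$\Lambda_i=\bigsqcup_{j}\ \bigsqcup_{a\in D_{ij}}(Q\Lambda_j+a)\qquad(1\le i\le m).\tag{1}$$

Its matrix function system is $\Phi_{ij}=\{x\mapsto Qx+a:a\in D_{ij}\}$. It is *primitive* if some power of the matrix $(|D_{ij}|)$ is positive.

Write $u(y)=i$ for $y\in\Lambda_i$, and call this the *colour* of $y$. By (1), each $y\in L$ is uniquely of the form $Qx+a$ with $x\in L$ and $a\in D_{u(y),u(x)}$. We call $x=p(y)$ the *parent* of $y$. The coloured set $p^{-k}(x)$ is a *$k$-supertile*; it is denoted $\Phi^k(x)$ in [LMS].

For finite $K\subset L$, put

$$R(K)=\{t\in L: u(y+t)=u(y)\text{ for all }y\in K\}.$$

If $t\in R(K)$, we call $K+t$ a *copy* of $K$. We say that *every cluster is legal* if every finite $K$ has a copy inside some supertile. The system is *repetitive* if every $R(K)$ is relatively dense.

Let $L'$ be the group generated by the sets $\Lambda_j-\Lambda_j$. It is relatively dense, so it has finite index in $L$. In a primitive system, each $j$ has some $D_{ij}\neq\emptyset$, and then $Q(\Lambda_j-\Lambda_j)\subset\Lambda_i-\Lambda_i$. Hence $QL'\subset L'$. An *$n$-coset* means a coset of $Q^nL'$ in $L$.

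A *modular coincidence relative to $Q^ML'$* occurs in $\Phi^M$ if there is an $M$-coset such that all maps $f\in(\Phi^M)_{ij}$ sending $\Lambda_j$ into it have the same row index $i$. The sets $f(\Lambda_j)$ cover $L$, and each lies in one $M$-coset and has the colour of its row. So the condition says exactly that **some $M$-coset is monochrome**.

Since $\bigcap_nQ^nL=\{0\}$, the lattice $L$ embeds densely in the compact group

$$\overline L=\varprojlim L/Q^nL'.$$

The diagonal copy of $L$ in $\mathbb R^d\times\overline L$ defines a cut and project scheme. Its *regular model sets* are the translates of sets $V\cap L$, where the window $V\subset\overline L$ has nonempty interior and a boundary of Haar measure zero. For a subset of $L$, the translation lies in $L$ and can be absorbed into $V$.

**Theorem A** ([LMS, Theorem 5.12]). *For a primitive lattice substitution system in which every cluster is legal, the following are equivalent.*

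- **(i)** *$\mathbf\Lambda$ has pure point diffraction spectrum, that is, each $\Lambda_i$ has.*
- **(ii)** *The $\mathbb R^d$-action on the hull of $\mathbf\Lambda$ has pure point spectrum.*
- **(iii)** *$\operatorname{dens}\big(\mathbf\Lambda\,\triangle\,(Q^n\alpha+\mathbf\Lambda)\big)\to0$ for every $\alpha\in L'$.*
- **(iv)** *For some $M$, a modular coincidence relative to $Q^ML'$ occurs in $\Phi^M$.*
- **(v)** *Each $\Lambda_i$ is a regular model set for the scheme above.*

The hull is the closure of the translation orbit of $\mathbf\Lambda$ in the local topology. We prove below that it has a unique invariant probability measure. Densities and autocorrelations may be taken along any van Hove sequence. The density in (iii) is summed over the colours.

## 2. Previous work and what is new

Dekking [De] proved the coincidence criterion for one-dimensional substitutions of constant length; see [ADE] for a recent treatment of that case. Lee and Moody [LM] related modular coincidence to model sets in higher dimensions. Lee, Moody and Solomyak [LMS] then proved Theorem A.

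Frettlöh and Sing [FS] gave an algorithm for (iv), taking Theorem A as input. Lee [Le] proved a version off the lattice, with inter model sets in place of regular model sets, building on the tiling theory of [LMS]. The proof in [LMS] is the simplest proof of the full theorem known to me.

**What is new** is a proof of Theorem A that replaces the main ingredients of [LMS] as follows.

| Task | Ingredients in [LMS] | Here |
|---|---|---|
| Unique ergodicity | Self-affine tiles [LW], representability, null tile boundaries, Perron–Frobenius theory | Lemma 3 |
| Pure point diffraction implies (iii) | Equivalence of the two spectra [LMS0], the eigenvalue theorem of [So] | Inequality (3) |
| (iii) gives a coincidence | Supertile estimates, lattice paths, a packing argument | Inclusion (4) |
| A coincidence gives regular windows | Perron–Frobenius analysis of the window equations | Inequality (5) |
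| Return to pure point spectrum | Schlottmann's theorem [Sch] and [LMS0] | The mean ergodic theorem |

The central new step is inequality (3), which is proved by copying a two-point pattern. Only textbook ergodic theory and Fourier analysis are assumed. Section 6 gives two strengthenings that I have not seen stated elsewhere.

Several underlying ideas are known.

- Equal supertiles are used to produce displaced copies of patterns in the eigenvalue arguments of Host [Ho] and Solomyak [So].
- The mismatch density $\Delta$ below is the autocorrelation pseudometric of Baake and Moody [BM], up to normalization and a square root.
- Reduction to finitely many translations appears, in other forms, in [LMS] and [Le].
- Lemma 3 adapts the principle that linear repetitivity implies unique ergodicity [Du, LP].
- Condition (vi) below is the regularity condition of Jacobs and Keane [JK].

## 3. Copies of patterns

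In Sections 3–5 we assume the hypotheses of Theorem A. Let $B_r$ be the closed ball of radius $r$ about $0$. A set is *$\rho$-dense* if it meets every closed ball of radius $\rho$.

**Lemma 1.**

(a) *If $u(x+t)=u(x)$, then $p^{-n}(x+t)=p^{-n}(x)+Q^nt$, and this translation preserves colours. Consequently, for finite $K$,*
$$Q^nR(p^nK)\subset R(K).$$

(b) *There is a constant $C$ with $|Q^{-n}y-p^ny|\le C$ for all $y\in L$ and $n\ge0$.*

(c) *For each finite $K$ there is a $k$ such that every $k$-supertile contains a copy of $K$. In particular, the system is repetitive.*

*Proof.* (a) The children of $x$ with colour $i$ form the set $Qx+D_{i,u(x)}$. This proves the case $n=1$, and induction gives the rest.

(b) We have $Q^{-n}y-p^ny=\sum_{l=1}^nQ^{-l}a_l$ with each $a_l$ in the finite set $\bigcup D_{ij}$. Moreover $\sum_l\|Q^{-l}\|<\infty$.

(c) By legality, some $p^{-l}(x)$ contains a copy of $K$. By primitivity, there is an $l'$ such that every $l'$-supertile contains a point of colour $u(x)$. By (a), $k=l+l'$ works. By (b), each supertile $p^{-k}(z)$ lies in $Q^kz+Q^kB_C$, so the copies of $K$ occur relatively densely. ∎

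Call a finite set $S\subset L$ *full* if it contains a copy of every subset of $L$ of diameter at most $2C+1$. There are finitely many such subsets up to copies, so full sets exist. Call a nonempty set $K\subset L$ *$n$-small* if $\operatorname{diam}(Q^{-n}K)\le1$.

**Lemma 2 (two copies).** *Let $S$ be full and $\beta\in R(S)$. There is a $\rho$ such that, for every $n$ and every $n$-small $K$, the set*
$$\{t\in L:\ Q^nt\in R(K)\ \text{ and }\ Q^n(t+\beta)\in R(K)\}$$
*is $\rho$-dense.*

*Proof.* By repetitivity, choose $\rho$ so that $R(S\cup(S+\beta))$ is $\rho$-dense. For each $v$ in this set, both $S+v$ and $S+v+\beta$ are copies of $S$.

By Lemma 1(b), $\operatorname{diam}(p^nK)\le2C+1$, so $S$ contains a copy $p^nK+t_0$. Therefore $t=t_0+v$ and $t+\beta$ both belong to $R(p^nK)$. Apply Lemma 1(a). ∎

## 4. Densities and spectra

Let $X\subset\{1,\dots,m\}^L$ be the orbit closure of $u$ under the shifts $(T_tw)(x)=w(x+t)$.

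**Lemma 3.** *$X$ carries exactly one invariant probability measure.*

*Proof.* Take $\rho$ from Lemma 2 with $\beta=0$. Put $G_n(r)=L\cap Q^nB_r$. The lattices $Q^{-n}L$ have fundamental domains with diameters tending to $0$, so $|G_n(r)|/|G_n(r')|\to(r/r')^d$.

Let $P\subset X$ be clopen, determined by the coordinates in a finite nonempty set $K_0$. For large $n$, the set $K=a+G_n(1/3)+K_0$ is $n$-small for every $a\in L$. Given $b\in L$, Lemma 2 provides $t$ with $Q^nt\in R(K)$ and $|t-Q^{-n}(b-a)|\le\rho$.

Translation by $Q^nt$ sends each $x\in a+G_n(1/3)$ into $b+G_n(\rho+1/3)$, and preserves whether $T_xu\in P$. Hence

$$\sum_{x\in G_n(1/3)}1_P(T_xw)\ \le\sum_{x\in G_n(\rho+1/3)}1_P(T_xw')$$

for $w=T_au$ and $w'=T_bu$. By continuity, this holds for all $w,w'\in X$.

Integrate against invariant probability measures $\mu(dw)$ and $\nu(dw')$, and let $n\to\infty$. We obtain $\mu(P)\le(3\rho+1)^d\nu(P)$ for all clopen $P$, and hence for all Borel $P$. Take $\nu$ ergodic. Then every invariant $\mu$ is absolutely continuous with respect to $\nu$, and so equals $\nu$. ∎

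Call this measure $\mu$. Weak limits of orbit averages along van Hove sequences are invariant. Thus, for clopen $P$,

$$\operatorname{dens}\{x\in L:T_xu\in P\}=\mu(P).$$

On $L^2(X,\mu)$, put $U_tf=f\circ T_t$, and let $\mathcal H_{\rm pp}$ be the closed span of the eigenfunctions. Let $f_i$ be the indicator of $\{w:w(0)=i\}$. Define

$$E_t=\{y\in L:u(y+t)\ne u(y)\},\qquad \Delta(t)=\operatorname{dens}E_t.$$

The function $\Delta$ is even and subadditive, and

$$\sum_i\|U_tf_i-U_sf_i\|^2=2\Delta(t-s).\tag{2}$$

Conditions (i)–(iii) have the following standard translations, in which $L^*$ is the dual lattice.

**Condition (i) says that $f_i\in\mathcal H_{\rm pp}$ for each $i$.** This is Dworkin's observation [Dw]. The autocorrelation of $\Lambda_i$ is $\sum_{t\in L}\langle U_tf_i,f_i\rangle\delta_t$. Its weights are the Fourier coefficients of the spectral measure $\sigma_i$ of $f_i$ on $\mathbb R^d/L^*$. The diffraction measure of $\Lambda_i$ is therefore the periodic lift of $\sigma_i$. By the spectral theorem, it is pure point exactly when $f_i\in\mathcal H_{\rm pp}$.

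**Condition (ii) says that $\mathcal H_{\rm pp}=L^2(X,\mu)$.** The map $(w,v)\mapsto(w^{-1}(i)-v)_i$ identifies the hull with the suspension of $X$, namely $X\times\mathbb R^d$ modulo $(T_tw,v)\sim(w,v+t)$. Its unique invariant probability measure is $\mu\times\mathrm{Leb}$ on $X\times\Omega$, where $\Omega$ is a fundamental domain of $L$.

A vector $t\in L$ acts there as $T_t\times\mathrm{id}$. So (ii) gives pure point spectrum for this $L$-action, and for its factor $X$. Conversely, suppose $U_tg=e^{2\pi i\xi\cdot t}g$ for all $t\in L$. Then the functions $g(w)e^{2\pi i(\xi+\eta)\cdot v}$, $\eta\in L^*$, are eigenfunctions on the hull, with closed span $g\otimes L^2(\Omega)$. Thus $\mathcal H_{\rm pp}=L^2(X,\mu)$ implies (ii).

**Condition (iii) says that $\Delta(Q^n\alpha)\to0$ for each $\alpha\in L'$.** Indeed, the density in (iii) equals $2\Delta(Q^n\alpha)$.

## 5. Proof of Theorem A

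**Proposition 4.** *Assume (i). If $S$ is full and $\beta\in R(S)$, then $\Delta(Q^n\beta)\to0$.*

*Proof.* Take $\rho$ from Lemma 2, and put $F=L\cap B_\rho$. We claim that, for $s\in L$,

$$\boxed{\ \Delta(s)\le|F|\,\Delta(Q^n\beta-s)\quad\text{whenever }|Q^{-n}s|\le1.\ }\tag{3}$$

Let $y\in E_s$. The set $\{y,y+s\}$ is $n$-small. By Lemma 2, there is a $t\in F$ such that $y'=y+Q^nt$ satisfies

$$u(y'+s)=u(y+s)\ne u(y)=u(y'+Q^n\beta).$$

Thus $y+Q^nt+s\in E_{Q^n\beta-s}$. So $|F|$ translates of $E_{Q^n\beta-s}$ cover $E_s$, which proves (3).

A finite sum of eigenfunctions has a bounded orbit in a finite-dimensional space. By approximation, every element of $\mathcal H_{\rm pp}$ has a totally bounded orbit. Given $\varepsilon>0$, condition (i) and (2) therefore give a finite set $\Sigma\subset L$ such that each $t\in L$ has $\Delta(t-s)<\varepsilon$ for some $s\in\Sigma$.

For large $n$, all $s\in\Sigma$ satisfy $|Q^{-n}s|\le1$. Choose $s\in\Sigma$ with $\Delta(Q^n\beta-s)<\varepsilon$. Then (3) gives

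$$\Delta(Q^n\beta)\le\Delta(s)+\Delta(Q^n\beta-s)\le(|F|+1)\varepsilon.\qquad∎$$

Let $N_n$ be the union of the $n$-cosets that are not monochrome. These periodic sets decrease with $n$. We add a sixth condition:

- **(vi)** $\operatorname{dens}N_n\to0$.

We prove the two cycles

$$\text{(i)}\Rightarrow\text{(iii)}\Rightarrow\text{(vi)}\Rightarrow\text{(ii)}\Rightarrow\text{(i)},\qquad \text{(vi)}\Rightarrow\text{(v)}\Rightarrow\text{(iv)}\Rightarrow\text{(vi)}.$$

### Step 1: (i) ⇒ (iii)

By Lemma 1(c), choose $k$ so that every $k$-supertile is full. If $u(x+\alpha)=u(x)$, then $Q^k\alpha\in R(p^{-k}(x))$ by Lemma 1(a). Proposition 4 gives $\Delta(Q^n\alpha)\to0$. Such vectors $\alpha$ generate $L'$, and $\Delta$ is even and subadditive, so (iii) follows.

### Step 2: (iii) ⇒ (vi)

Choose $\rho_0$ so that every $\Lambda_j$ is $\rho_0$-dense. Let $y\in N_n$. Then some $z=y+Q^n\gamma$, with $\gamma\in L'$, has $u(z)\ne u(y)$.

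Put $x=p^nz$. The set $R(\{x\})=\Lambda_{u(x)}-x$ is a $\rho_0$-dense subset of $L'$, so it contains a $t$ with $|\gamma+t|\le\rho_0$. By Lemma 1(a),

$$u\big(y+Q^n(\gamma+t)\big)=u(z+Q^nt)=u(z)\ne u(y).$$

Hence

$$N_n\subset\bigcup_{\alpha\in L'\cap B_{\rho_0}}E_{Q^n\alpha}.\tag{4}$$

The index set is finite and independent of $n$, so (iii) gives (vi).

### Step 3: (vi) ⇒ (ii) ⇒ (i)

Let $f$ be the indicator of a cylinder set with coordinates in a finite set $K$. For $t\in Q^nL'$ we have $E_t\subset N_n$, so

$$\|U_tf-f\|^2\le|K|\,\Delta(t)\le|K|\operatorname{dens}N_n.$$

By the mean ergodic theorem, averages of these $U_tf$ converge to a $Q^nL'$-invariant function $g_n$, and $\|g_n-f\|^2\le|K|\operatorname{dens}N_n$.

On the $Q^nL'$-invariant functions, $L$ acts through the finite abelian group $L/Q^nL'$. So $g_n$ is a finite sum of eigenfunctions, and $f\in\mathcal H_{\rm pp}$. Cylinder indicators span a dense subspace, which proves (ii). By Section 4, (ii) implies (i).

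### Step 4: (vi) ⇒ (v) ⇒ (iv)

For each $n$, the closures of the $n$-cosets partition $\overline L$ into clopen sets. Each closure meets $L$ in the original coset and has Haar measure equal to that coset's density. As $n$ varies, these sets form a base of the topology.

Let $O_i$ be the union of the closures of all $n$-cosets, for all $n$, that are contained in $\Lambda_i$. Then $O_i$ is open and $O_i\cap L\subset\Lambda_i$. Since $L$ is dense, the $O_i$ are pairwise disjoint. The set $Z=\overline L\setminus\bigcup_iO_i$ has measure at most $\operatorname{dens}N_n$ for every $n$, so it is null. Each $O_i$ is nonempty, because $\Lambda_i$ has positive density and cannot lie in every $N_n$.

Put $V_i=O_i\cup\Lambda_i$, so that $V_i\cap L=\Lambda_i$. This window contains $O_i$ and misses $O_j$ for $j\ne i$. Hence $\partial V_i\subset Z$, which proves (v).

Under (v), a window has nonempty interior, so it contains the closure of some $M$-coset. That coset is monochrome, which is (iv).

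### Step 5: (iv) ⇒ (vi)

Suppose $a+Q^ML'$ is monochrome, that is, $Q^ML'\subset R(\{a\})$. By primitivity, some supertile $p^{-l}(a)$ contains a point $x_j$ of every colour $j$. With $h=M+l$, Lemma 1(a) gives

$$x_j+Q^hL'\subset\Lambda_j\qquad(1\le j\le m).$$

Take any $n$-coset $y+Q^nL'$, and put $x=p^ny$ and $j=u(x)$. Then $x_j-x+Q^hL'\subset R(\{x\})\subset L'$. By Lemma 1(a) again,

$$y+Q^n(x_j-x)+Q^{n+h}L'$$

is a monochrome subset of $y+Q^nL'$.

So each $n$-coset splits into $|\det Q|^h$ cosets of $Q^{n+h}L'$, at least one of which is monochrome. Therefore

$$\operatorname{dens}N_{n+h}\le\big(1-|\det Q|^{-h}\big)\operatorname{dens}N_n.\tag{5}$$

This gives (vi) and completes the proof of Theorem A. ∎

## 6. Two by-products

**Corollary B.** *Under the hypotheses of Theorem A, if a single $\Lambda_i$ has pure point diffraction, then (i)–(v) hold.*

*Proof.* Define $E_t$, $\Delta$ and $N_n$ using the function $1_{\Lambda_i}$ in place of $u$, leaving $p$, $R$ and $L'$ unchanged. Formula (2) becomes $\|U_tf_i-U_sf_i\|^2=\Delta(t-s)$. Copies preserve $1_{\Lambda_i}$, so the proofs of Proposition 4 and Steps 1 and 2 apply.

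Thus the $n$-cosets meeting both $\Lambda_i$ and its complement have total density tending to $0$. Since $\Lambda_i$ has positive density, it contains some $n$-coset. This is (iv). ∎

In [LMS, §5.3] it is asked whether repetitivity can replace legality. As observed there, Theorem A cannot then hold verbatim. Their Example 3.12, rescaled, is

$$\Lambda_1=\{0,1\}+4\mathbb Z,\qquad \Lambda_2=\{2,3\}+4\mathbb Z,\qquad Q=5,$$

with $D_{11}=D_{22}=\{0,4,8\}$ and $D_{12}=D_{21}=\{2,6\}$. This system is periodic, but $L'=\mathbb Z$ and no $n$-coset is monochrome. The model set characterization does survive if $L'$ is replaced by a suitable sublattice.

**Theorem C.** *The hull of every repetitive lattice substitution system is uniquely ergodic. For such a system, (i) and (ii) are each equivalent to the following.*

- **(v′)** *There is a finite-index subgroup $H\subset L$ with $QH\subset H$ such that each $\Lambda_i$ is a regular model set for the diagonal scheme with internal group $\varprojlim L/Q^nH$.*

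*Proof.* Lemma 1(a),(b), Lemma 2, Section 4 and Proposition 4 use only (1) and repetitivity. In particular, the hull is uniquely ergodic and (ii) implies (i). For a subgroup $H$ as in the statement, define $N_n$ and (vi) using cosets of $Q^nH$.

*(i) ⇒ (v′).* Put $H=\{\beta\in L:\Delta(Q^n\beta)\to0\}$. This is a group with $QH\subset H$. By Proposition 4, it contains $R(S)$ for every full $S$, so it has finite index.

By repetitivity, there is an $r$ such that $S_x=L\cap(x+B_r)$ is full for every $x\in L$. There are finitely many $S_x$ up to copies, so the sets $R(S_x)$ are translates of finitely many relatively dense sets. They are therefore all $\rho_0$-dense for a single $\rho_0$.

Since $R(S_x)\subset H\cap R(\{x\})$, Step 2 works with $H$ in place of $L'$ if we choose $t\in R(S_x)$. This gives (vi), and Step 4 gives (v′).

*(v′) ⇒ (ii).* Write $\Lambda_i=V_i\cap L$ with each $\partial V_i$ null. A point outside $\bigcup_i\partial V_i$ has a basic neighbourhood on which every $1_{V_i}$ is constant. So the decreasing clopen sets $\overline{N_n}$ have intersection contained in $\bigcup_i\partial V_i$. Their measures $\operatorname{dens}N_n$ therefore tend to $0$, and Step 3 gives (ii). ∎

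## References

[ADE] F. Arbulú, F. Durand, B. Espinoza, *The Jacobs–Keane theorem from the S-adic viewpoint*, arXiv:2307.10663.

[BM] M. Baake, R. V. Moody, *Weighted Dirac combs with pure point diffraction*, J. Reine Angew. Math. 573 (2004), 61–94.

[De] F. M. Dekking, *The spectrum of dynamical systems arising from substitutions of constant length*, Z. Wahrsch. Verw. Gebiete 41 (1978), 221–239.

[Du] F. Durand, *Linearly recurrent subshifts have a finite number of non-periodic subshift factors*, Ergodic Theory Dynam. Systems 20 (2000), 1061–1078.

[Dw] S. Dworkin, *Spectral theory and X-ray diffraction*, J. Math. Phys. 34 (1993), 2965–2967.

[FS] D. Frettlöh, B. Sing, *Computing modular coincidences for substitution tilings and point sets*, Discrete Comput. Geom. 37 (2007), 381–407.

[Ho] B. Host, *Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable*, Ergodic Theory Dynam. Systems 6 (1986), 529–540.

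[JK] K. Jacobs, M. Keane, *0-1-sequences of Toeplitz type*, Z. Wahrsch. Verw. Gebiete 13 (1969), 123–131.

[Le] J.-Y. Lee, *Substitution Delone sets with pure point spectrum are inter-model sets*, J. Geom. Phys. 57 (2007), 2263–2285.

[LM] J.-Y. Lee, R. V. Moody, *Lattice substitution systems and model sets*, Discrete Comput. Geom. 25 (2001), 173–201.

[LMS0] J.-Y. Lee, R. V. Moody, B. Solomyak, *Pure point dynamical and diffraction spectra*, Ann. Henri Poincaré 3 (2002), 1003–1018; arXiv:0910.4809.

[LMS] J.-Y. Lee, R. V. Moody, B. Solomyak, *Consequences of pure point diffraction spectra for multiset substitution systems*, Discrete Comput. Geom. 29 (2003), 525–560; arXiv:0910.4450.

[LP] J. C. Lagarias, P. A. B. Pleasants, *Repetitive Delone sets and quasicrystals*, Ergodic Theory Dynam. Systems 23 (2003), 831–867.

[LW] J. C. Lagarias, Y. Wang, *Substitution Delone sets*, Discrete Comput. Geom. 29 (2003), 175–209.

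[Sch] M. Schlottmann, *Generalized model sets and dynamical systems*, in Directions in Mathematical Quasicrystals, CRM Monogr. Ser. 13, AMS, 2000, 143–159.

[So] B. Solomyak, *Dynamics of self-similar tilings*, Ergodic Theory Dynam. Systems 17 (1997), 695–738.
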